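\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mtheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\bg}{\bm{\gamma}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\RCD}{RCD}

\title{A short proof of the quantitative Bakry--Ledoux isoperimetric inequality}
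\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mai and Ohta proved that, on a weighted Riemannian manifold with $\Ric_{\infty} \ge 1$,
a set of small isoperimetric deficit is close in volume to a sub-level or super-level set
of its guiding function.
We give a short proof which needs no analysis on needles.
It uses the heat semigroup at a single time and compares Lipschitz functions
with the Gaussian measure through convex test functions.
The proof also covers sets of volume $1/2$, gives a constant independent of the volume,
and raises the exponent of the deficit from any number below $1/9$ to any number below $1/2$.
\end{abstract}

\section{Introduction}

Once the equality case of a geometric inequality is understood,
one may ask how far from it an almost extremal object can be.
For the isoperimetric inequality in the Gaussian space, whose minimizers are half-spaces,
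this \emph{stability} problem was studied in \cite{CFMP,MN,El,BBJ}.
The sharp answer, due to Barchiesi, Brancolini and Julin \cite{BBJ},
is that a set whose perimeter exceeds the minimum by $\delta$
differs from a half-space by a volume of order at most $\sqrt{\delta}$.

The Gaussian space is also the model for weighted Riemannian manifolds $(M,g,\fm)$
with $\Ric_{\infty} \ge 1$ and $\fm(M)=1$.
Let $\bg$ be the standard Gaussian measure on $\R$,
define $a_{\theta}$ by $\bg((-\infty,a_{\theta}])=\theta$,
and put $\cI(\theta):=\e^{-a_{\theta}^2/2}/\sqrt{2\pi}$.
Bakry and Ledoux \cite{BL} showed that every Borel set $A$ of volume $\theta$
has perimeter $\sP(A) \ge \cI(\theta)$.
The difference $\sP(A)-\cI(\theta)$ is called the \emph{deficit}.

In this setting the role of a linear function is played by the \emph{guiding function} $u$
of Klartag's needle decomposition \cite{Kl}, that is,
a maximizer of $\int_M (\chi_A-\theta)v \,d\fm$ among $1$-Lipschitz functions $v$.
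Following the work of Cavalletti, Maggi and Mondino \cite{CMM} on compact spaces,
Mai and Ohta \cite[Theorem~7.5]{MO1} proved the following.
If $\theta \neq 1/2$, $\ve \in (0,1)$, $\int_M u \,d\fm=0$,
and the deficit is at most a sufficiently small $\delta>0$, then
\begin{equation}\label{eq:MO}
\min\Big\{ \fm\big( A \,\triangle\, \{ u \le a_{\theta} \} \big),
 \fm\big( A \,\triangle\, \{ u \ge a_{1-\theta} \} \big) \Big\}
 \le C(\theta,\ve) \delta^{(1-\ve)/(9-3\ve)}.
\end{equation}
Their proof estimates the weight and the shape of $A$ on each needle,
derives a reverse Poincar\'e inequality to align the centers of the needles,
and then cuts $A$ in two to align their orientations.
The purpose of this article is to prove \eqref{eq:MO} without any of these steps,
in the following stronger form.

\begin{mtheorem}[Theorem~\ref{th:main}]
Let $(M,g,\fm)$ be a complete weighted Riemannian manifold with $\Ric_{\infty} \ge 1$ and $\fm(M)=1$,
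and let $\theta,\ve \in (0,1)$ and $\delta>0$.
If a Borel set $A \subset M$ satisfies $\fm(A)=\theta$ and $\sP(A) \le \cI(\theta)+\delta$,
then every guiding function $u$ associated with $A$ with $\int_M u \,d\fm=0$ satisfies
\[ \fm\big( A \,\triangle\, \{ u \ge a_{1-\theta} \} \big) \le C(\ve) \delta^{(1-\ve)/2}. \]
\end{mtheorem}

The idea is to study the maximal value $\sW(A)=\int_A u \,d\fm$ in place of the maximizer.
This value, an $L^1$-transport cost, never exceeds $\cI(\theta)$.
To see that it is close to $\cI(\theta)$ one good competitor $v$ suffices,
and the heat semigroup $H_t$ supplies one:
a normalization of $\Phi^{-1}(H_t \chi_A)$, where $\Phi$ is the distribution function of $\bg$.
The strong concavity of $\cI$ then turns the gap $\cI(\theta)-\sW(A)$
into a bound for the symmetric difference.

Several ingredients have a history.
The semigroup inequalities we quote, and the fact that the law of a $1$-Lipschitz function
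is a contraction of $\bg$, go back to \cite{BL}.
In the Gaussian space, $\Phi^{-1}(H_t \chi_A)$ was used by Carlen and Kerce \cite{CK} for rigidity
and by Mossel and Neeman \cite{MN} for stability;
they show that it is affine or nearly so, which we do not need.
The gap $\cI(\theta)-\sW(A)$ is modeled on the gap between the norms of the barycenters
of a half-space and of $A$, used by Eldan \cite{El} and in \cite{BBJ},
and Proposition~\ref{pr:symm} is the counterpart of the passage from that gap
to the symmetric difference.
De Ponti and Farinelli \cite{DF} used the heat flow to bound transport costs from below
in terms of the perimeter.
Our main contribution is Proposition~\ref{pr:cost},
a bound of this kind which becomes exact as the deficit tends to $0$.

Section~\ref{sc:prel} collects the definitions and the results we quote.
Section~\ref{sc:comp} contains the comparison with $\bg$ and the upper bound for $\sW(A)$,
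and Section~\ref{sc:cost} contains the lower bound.
Main Theorem follows in Section~\ref{sc:main}.

\section{Preliminaries}\label{sc:prel}

We fix a connected, complete $\cC^{\infty}$-Riemannian manifold $(M,g)$ without boundary
and a probability measure $\fm=\e^{-\Psi}\vol_g$ with $\Psi \in \cC^{\infty}(M)$.
We always assume
\[ \Ric_{\infty}:=\Ric_g+\Hess \Psi \ge g, \]
written as $\Ric_{\infty} \ge 1$.

\subsection{Isoperimetric inequality}

Put $\varphi(x):=\e^{-x^2/2}/\sqrt{2\pi}$ and $\Phi(x):=\int_{-\infty}^x \varphi(s) \,ds$.
Thus $\bg=\varphi \,dx$, $a_{\theta}=\Phi^{-1}(\theta)$ and $\cI=\varphi \circ \Phi^{-1}$.
With $\cI(0)=\cI(1):=0$, the profile $\cI$ is continuous on $[0,1]$, and on $(0,1)$ we have
\begin{equation}\label{eq:I}
\cI'(\theta)=-a_{\theta}=a_{1-\theta}, \qquad
 \cI''(\theta)=-\frac{1}{\cI(\theta)} \le -\sqrt{2\pi}<-2.
\end{equation}

The \emph{perimeter} of a Borel set $A \subset M$ is
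\[ \sP(A):=\inf_{\{\phi_i\}} \liminf_{i \to \infty} \int_M |\nabla \phi_i| \,d\fm, \]
the infimum being over sequences of Lipschitz functions with $\phi_i \to \chi_A$ in $L^1(\fm)$.
By truncating, cutting off (as $M$ is complete) and smoothing,
we may restrict to $\phi_i \in \cC_c^{\infty}(M)$ with $0 \le \phi_i \le 1$.
We will use the isoperimetric inequality in its integrated form,
where $B(E,r)$ is the open $r$-neighborhood of $E$.

\begin{theorem}[Isoperimetric inequality \cite{BL}]\label{th:BL}
If a Borel set $E \subset M$ satisfies $\fm(E) \ge \Phi(x)$ for some $x \in \R$,
then $\fm(B(E,r)) \ge \Phi(x+r)$ for all $r>0$.
\end{theorem}

\subsection{Heat semigroup}

Let $(H_t)_{t \ge 0}$ be the semigroup generated by $\Delta-\langle \nabla\Psi,\nabla \,\cdot\, \rangle$.
It is given by a positive Markov kernel which is symmetric with respect to $\fm$;
in particular it preserves integrals and is a contraction on $L^1(\fm)$.
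We need three standard estimates.
The first is a consequence of Bakry's gradient bound, and the other two are due to \cite{BL}.
See the book \cite{BGL1}, or \cite[(6), Corollary~2.2, Theorem~3.1]{BGL2}, respectively.

\begin{theorem}[Semigroup estimates]\label{th:heat}
Let $t>0$, $\rho:=\e^{-t}$ and $\sigma:=\sqrt{1-\rho^2}$.
\begin{enumerate}[{\rm (i)}]
\item If $v$ is $1$-Lipschitz, then $H_t v$ is $\rho$-Lipschitz.

\item If $f:M \to [0,1]$ is measurable and $0<\int_M f \,d\fm<1$,
then $\Phi^{-1}(H_t f)$ is $(\rho/\sigma)$-Lipschitz.

\item If $f \in \cC_c^{\infty}(M)$ and $0 \le f \le 1$, then
$\cI(H_t f) \le H_t \big( \sqrt{\cI(f)^2+\sigma^2 |\nabla f|^2} \big)$.
\end{enumerate}
\end{theorem}

Integrating (iii) for $f=\phi_i$ as in the definition of the perimeter, we find
\[ \int_M \cI(H_t \phi_i) \,d\fm \le \int_M \cI(\phi_i) \,d\fm +\sigma \int_M |\nabla \phi_i| \,d\fm. \]
Since $H_t \phi_i \to H_t \chi_A$ in $L^1(\fm)$, $\cI$ is uniformly continuous and $\cI(\chi_A)=0$,
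it follows that
\begin{equation}\label{eq:per}
\int_M \cI(H_t \chi_A) \,d\fm \le \sigma \sP(A).
\end{equation}

\subsection{Guiding functions}

Lipschitz functions on $M$ are $\fm$-integrable (see Lemma~\ref{lm:comp}).
We call a function \emph{centered} if its integral with respect to $\fm$ is $0$.

\begin{definition}[Guiding function]\label{df:guide}
Let $A \subset M$ be a Borel set with $\fm(A)=\theta$, and put
\[ \sW(A):=\sup\bigg\{ \int_M (\chi_A-\theta) v \,d\fm \,\bigg|\, v \text{ is $1$-Lipschitz} \bigg\}. \]
A $1$-Lipschitz function attaining this supremum is called
a \emph{guiding function} associated with $A$.
\end{definition}

Guiding functions exist by \cite[Theorem~1.5(A)]{Kl}.
They are the functions from which \cite[Theorem~1.5]{Kl} constructs
the needle decomposition used in \cite{MO1}; this definition is spelled out in \cite[\S 3]{MO2}.
The decomposition itself will not be needed.
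Adding a constant to $v$ does not change the above integral.
Hence $\sW(A)$ is the supremum of $\int_A v \,d\fm$ over centered $1$-Lipschitz functions $v$,
and $\sW(A)=\int_A u \,d\fm$ for a centered guiding function $u$.

\section{Comparison with the Gaussian measure}\label{sc:comp}

The following consequence of Theorem~\ref{th:BL} is classical.
It combines the contraction property from \cite{BL}
with the single crossing argument for convex inequalities (cf.\ \cite{KN}).

\begin{lemma}[Convex comparison]\label{lm:comp}
A $1$-Lipschitz function $v$ on $M$ has finite moments of all orders.
If $v$ is centered, then
\[ \int_M F(v) \,d\fm \le \int_{\R} F \,d\bg \]
for every convex function $F:\R \to \R$ of polynomial growth.
\end{lemma}

\begin{proof}
The quantile map $T(x):=\min\{ s \in \R \,|\, \fm(\{v \le s\}) \ge \Phi(x) \}$
is non-decreasing and satisfies $T_* \bg=v_* \fm$.
The $r$-neighborhood of $\{ v \le T(x) \}$ lies in $\{ v \le T(x)+r \}$,
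so Theorem~\ref{th:BL} gives $T(x+r) \le T(x)+r$ for $r>0$.
Thus $T$ is $1$-Lipschitz, which proves the first assertion.

If $v$ is centered, then $D(x):=x-T(x)$ is continuous and non-decreasing with $\int_{\R} D \,d\bg=0$.
Take $x_0$ with $D(x_0)=0$.
The right derivative $F'_+$ is non-decreasing, and $D$ has the sign of $x-x_0$. Hence
\[ F(x)-F\big( T(x) \big) \ge F'_+ \big( T(x) \big) D(x) \ge F'_+ \big( T(x_0) \big) D(x). \]
Integrating with respect to $\bg$ gives the claim.
\end{proof}

\begin{corollary}[Upper bound of the cost]\label{cr:upper}
For every centered $1$-Lipschitz function $v$ and every Borel set $E \subset M$,
we have $\int_E v \,d\fm \le \cI(\fm(E))$.
\end{corollary}

\begin{proof}
Put $\tau:=\fm(E)$. If $\tau \in \{0,1\}$, then both sides vanish.
Otherwise let $s:=a_{1-\tau}$ and $F(x):=\max\{x-s,0\}$. By Lemma~\ref{lm:comp},
\[ \int_E v \,d\fm \le \int_M F(v) \,d\fm +s\tau
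 \le \int_s^{\infty} (x-s) \,\bg(dx) +s\tau =\varphi(s)=\cI(\tau). \qedhere \]
\end{proof}

\section{Small deficit implies large transport cost}\label{sc:cost}

We now show that the bound $\sW(A) \le \cI(\theta)$ given by Corollary~\ref{cr:upper}
is almost attained when the deficit is small.

\begin{proposition}[Lower bound of the cost]\label{pr:cost}
Let $\theta,\ve \in (0,1)$ and $\delta>0$.
If a Borel set $A \subset M$ satisfies $\fm(A)=\theta$ and $\sP(A) \le \cI(\theta)+\delta$, then
\[ \eta:=\cI(\theta)-\sW(A) \le C_0(\ve) \delta^{1-\ve}, \]
where $C_0(\ve)$ depends only on $\ve$.
\end{proposition}

\begin{proof}
Since $\eta \le \cI(\theta)<1$, we may assume $\delta<1$.
Fix an even integer $p \ge 2$ with $p/(p+2) \ge 1-\ve$, and set
\[ \rho:=\frac{1}{2}\delta^{1/(p+2)}, \qquad t:=-\log\rho, \qquad \sigma:=\sqrt{1-\rho^2} \ge \frac{1}{2}. \]

\begin{step}[A competitor]
By Theorem~\ref{th:heat}(ii), there are a constant $c \in \R$
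and a centered $1$-Lipschitz function $v$ such that
\[ H_t \chi_A =\Phi\big( y(v) \big), \qquad \text{where}\ \ y(x):=\frac{c+\rho x}{\sigma}. \]
We have
\begin{equation}\label{eq:onM}
\int_M \Phi\big( y(v) \big) \,d\fm =\theta, \quad
\int_M \varphi\big( y(v) \big) \,d\fm \le \sigma \sP(A), \quad
\int_M v \,\Phi\big( y(v) \big) \,d\fm \le \rho \sW(A).
\end{equation}
The first relation is the conservation of mass and the second is \eqref{eq:per}.
The third integral equals $\int_A H_t v \,d\fm$ by symmetry,
and $H_t v$ is centered and $\rho$-Lipschitz by Theorem~\ref{th:heat}(i).

Writing $y=y(x)$, we find for the corresponding Gaussian integrals
\begin{equation}\label{eq:onR}
\int_{\R} \Phi(y) \,\bg(dx) =\Phi(c), \quad
\int_{\R} \varphi(y) \,\bg(dx) =\sigma \varphi(c), \quad
\int_{\R} x \,\Phi(y) \,\bg(dx) =\rho \varphi(c).
\end{equation}
Indeed, the first integral is the probability that $\sigma Z-\rho X \le c$
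for independent standard Gaussian variables $X$ and $Z$.
The second identity follows by differentiating in $c$,
and the third follows from the second by integration by parts.
\end{step}

\begin{step}[A test function]
Put $\kappa:=1+2\sigma^2=3\sigma^2+\rho^2$ and combine the three integrands into
\[ G(x):=3\sigma \varphi(y) +\rho x \,\Phi(y) +\kappa c \,\Phi(y)
 =\sigma \big\{ 3\varphi(y)+(y+2\sigma c)\Phi(y) \big\}. \]
From \eqref{eq:onM}, $\sP(A) \le \cI(\theta)+\delta$ and $\sW(A)=\cI(\theta)-\eta$, we obtain
\[ \int_M G(v) \,d\fm \le \kappa \big( \cI(\theta)+c\theta \big) +3\delta -\rho^2 \eta. \]
By \eqref{eq:I}, the function $\tau \mapsto \cI(\tau)+c\tau$ is maximal at $\tau=\Phi(c)$.
Hence \eqref{eq:onR} gives
\[ \int_{\R} G \,d\bg =\kappa \big( \varphi(c)+c\Phi(c) \big) \ge \kappa \big( \cI(\theta)+c\theta \big). \]
Subtracting, we arrive at
\begin{equation}\label{eq:gap}
\rho^2 \eta \le 3\delta +\int_{\R} G \,d\bg -\int_M G(v) \,d\fm.
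\end{equation}
\end{step}

\begin{step}[$G$ is almost concave]
If $G$ were concave, then Lemma~\ref{lm:comp} would allow us to drop the integrals in \eqref{eq:gap}.
We show that a correction of order $\rho^{p+2}$ is enough.
Using $\varphi'(y)=-y\varphi(y)$ and then $c=\sigma y-\rho x$, we calculate
\[ G''(x) =\frac{\rho^2}{\sigma} \varphi(y) \big\{ 2y(y-\sigma c)-1 \big\}
 =\frac{\rho^2}{\sigma} \varphi(y) \big\{ 2\rho y(\rho y+\sigma x)-1 \big\}. \]
As $p$ is even, $z-1 \le z^p$ holds for all $z \in \R$.
Together with $|y(\rho y+\sigma x)| \le (1+y^2)(1+|x|)$, this yields
\[ G''(x) \le 2^{p+1} \rho^{p+2} \varphi(y) (1+y^2)^p (1+|x|)^p \le C_1 \rho^{p+2} (1+x^p), \]
where $C_1:=4^p \sup_{s \in \R} \varphi(s)(1+s^2)^p$ depends only on $p$.
Therefore
\[ F(x):=C_1 \rho^{p+2} (x^2+x^{p+2}) -G(x) \]
is convex and of polynomial growth.
Applying Lemma~\ref{lm:comp} to $F$ and using $v^2+v^{p+2} \ge 0$, we find
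\[ \int_{\R} G \,d\bg -\int_M G(v) \,d\fm \le C_2 \rho^{p+2}, \qquad
 C_2:=C_1 \int_{\R} (x^2+x^{p+2}) \,\bg(dx). \]
Now \eqref{eq:gap} and the choices of $\rho$ and $p$ give
\[ \eta \le 3\rho^{-2}\delta +C_2 \rho^p \le (12+C_2) \delta^{p/(p+2)} \le (12+C_2) \delta^{1-\ve}. \]
\end{step}
This completes the proof.
\end{proof}

\section{Quantitative isoperimetric inequality}\label{sc:main}

It remains to see that near equality in Corollary~\ref{cr:upper}
forces the set to be close to a super-level set.

\begin{proposition}[Large cost implies small symmetric difference]\label{pr:symm}
Let $A \subset M$ be a Borel set with $\fm(A)=\theta \in (0,1)$,
let $u$ be a centered $1$-Lipschitz function, and put $\eta:=\cI(\theta)-\int_A u \,d\fm \ge 0$.
Then
\[ \fm\big( A \,\triangle\, \{ u \ge a_{1-\theta} \} \big) \le 2\sqrt{\eta}. \]
\end{proposition}

\begin{proof}
Put $s:=a_{1-\theta}=\cI'(\theta)$ and $U:=\{ u \ge s \}$.
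Let $E$ be either $A \cup U$ or $A \cap U$, and let $\tau:=\fm(E)$.
In passing from $A$ to $E$ we add points where $u \ge s$ or remove points where $u<s$,
so $\int_E (u-s) \,d\fm \ge \int_A (u-s) \,d\fm$.
Combining this with Corollary~\ref{cr:upper} and \eqref{eq:I}, we have
\[ \cI(\theta)-\eta+s(\tau-\theta) \le \int_E u \,d\fm \le \cI(\tau)
 \le \cI(\theta)+s(\tau-\theta)-(\tau-\theta)^2. \]
Thus $|\tau-\theta| \le \sqrt{\eta}$ in both cases,
and $\fm(A \,\triangle\, U)=\fm(A \cup U)-\fm(A \cap U) \le 2\sqrt{\eta}$.
\end{proof}

\begin{theorem}[Quantitative isoperimetry]\label{th:main}
Let $(M,g,\fm)$ be a complete weighted Riemannian manifold with $\Ric_{\infty} \ge 1$ and $\fm(M)=1$,
and let $\theta,\ve \in (0,1)$ and $\delta>0$.
If a Borel set $A \subset M$ satisfies $\fm(A)=\theta$ and $\sP(A) \le \cI(\theta)+\delta$,
then every guiding function $u$ associated with $A$ with $\int_M u \,d\fm=0$ satisfies
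\[ \fm\big( A \,\triangle\, \{ u \ge a_{1-\theta} \} \big) \le C(\ve) \delta^{(1-\ve)/2}, \]
where $C(\ve)$ depends only on $\ve$.
In particular, \eqref{eq:MO} holds for all $\theta \in (0,1)$ and $\delta \in (0,1]$.
\end{theorem}

\begin{proof}
Since $\int_A u \,d\fm=\sW(A)$, Propositions~\ref{pr:cost} and \ref{pr:symm}
give the estimate with $C(\ve)=2\sqrt{C_0(\ve)}$.
The last assertion follows because $9-3\ve>2$.
\end{proof}

We end with some remarks on the statement and on the questions raised in \cite[Remark~7.6]{MO1}.

\begin{remark}
\begin{enumerate}[(a)]
\item
The maximality of $u$ decides which of the two sets in \eqref{eq:MO} is close to $A$.
With the opposite sign convention, $u$ is replaced by $-u$
and the theorem bounds $\fm(A \,\triangle\, \{ u \le a_{\theta} \})$,
so \eqref{eq:MO} holds under either convention.
The restriction $\theta \neq 1/2$ in \cite{MO1} came from comparing the orientations of needles,
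a step which does not occur here.

\item
Mai and Ohta expect the optimal order to be $\sqrt{\delta}$.
Theorem~\ref{th:main} gives every exponent below $1/2$, but we have not proved the endpoint:
our constant $C(\ve)$ diverges as $\ve \to 0$.

\item
The same gap $\eta=\cI(\theta)-\sW(A)$ controls the $L^1$-Wasserstein distance
between $u_* \fm$ and $\bg$, an estimate asked for in \cite[Remark~7.6(g)]{MO1} and \cite{MO2}.
Take $T$ and $D$ as in the proof of Lemma~\ref{lm:comp} for $v=u$, and put $s:=a_{1-\theta}$.
The function $\zeta(\tau):=\int_{a_{1-\tau}}^{\infty} D \,d\bg$ is concave on $[0,1]$,
vanishes at both ends, and has maximum $\frac{1}{2}\int_{\R} |D| \,d\bg$.
Moreover,
\[ \sW(A) \le \int_M \max\{ u-T(s),0 \} \,d\fm +T(s)\theta
 =\int_s^{\infty} T \,d\bg =\cI(\theta)-\zeta(\theta), \]
so that $\zeta(\theta) \le \eta$. By concavity and Proposition~\ref{pr:cost},
\[ W_1(u_* \fm,\bg) \le \int_{\R} |D| \,d\bg
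 \le \frac{2\zeta(\theta)}{\min\{\theta,1-\theta\}}
 \le \frac{2C_0(\ve)}{\min\{\theta,1-\theta\}} \delta^{1-\ve}. \]
See \cite{BF} for related stability results concerning the spectral gap.

\item
Curvature enters our proof only through Theorems~\ref{th:BL} and \ref{th:heat}.
Their counterparts on $\RCD(1,\infty)$-spaces can be found in \cite{AGS,AM,DM},
so the method is not tied to the smooth setting.
On the other hand, we use the linearity and symmetry of $H_t$,
and hence do not recover the extension to reversible Finsler manifolds noted in
\cite[Remark~7.6(c)]{MO1}.
\end{enumerate}
\end{remark}

{\small
\begin{thebibliography}{CFMP}

\bibitem[AGS]{AGS}
L.~Ambrosio, N.~Gigli and G.~Savar\'e,
Metric measure spaces with Riemannian Ricci curvature bounded from below.
Duke Math.\ J.\ \textbf{163} (2014), 1405--1490.

\bibitem[AM]{AM}
L.~Ambrosio and A.~Mondino,
Gaussian-type isoperimetric inequalities in $\RCD(K,\infty)$ probability spaces for positive $K$.
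Rend.\ Lincei Mat.\ Appl.\ \textbf{27} (2016), 497--514.

\bibitem[BGL1]{BGL1}
D.~Bakry, I.~Gentil and M.~Ledoux,
Analysis and geometry of Markov diffusion operators. Springer, Cham, 2014.

\bibitem[BGL2]{BGL2}
D.~Bakry, I.~Gentil and M.~Ledoux,
On Harnack inequalities and optimal transportation.
Ann.\ Sc.\ Norm.\ Super.\ Pisa Cl.\ Sci.\ (5) \textbf{14} (2015), 705--727.
Numbering as in arXiv:1210.4650.

\bibitem[BL]{BL}
D.~Bakry and M.~Ledoux,
L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator.
Invent.\ Math.\ \textbf{123} (1996), 259--281.

\bibitem[BBJ]{BBJ}
M.~Barchiesi, A.~Brancolini and V.~Julin,
Sharp dimension free quantitative estimates for the Gaussian isoperimetric inequality.
Ann.\ Probab.\ \textbf{45} (2017), 668--697.

\bibitem[BF]{BF}
J.~Bertrand and M.~Fathi,
Stability of eigenvalues and observable diameter in $\RCD(1,\infty)$ spaces.
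arXiv:2107.05324.

\bibitem[CK]{CK}
E.~A.~Carlen and C.~Kerce,
On the cases of equality in Bobkov's inequality and Gaussian rearrangement.
Calc.\ Var.\ Partial Differential Equations \textbf{13} (2001), 1--18.

\bibitem[CMM]{CMM}
F.~Cavalletti, F.~Maggi and A.~Mondino,
Quantitative isoperimetry \`a la Levy--Gromov.
Comm.\ Pure Appl.\ Math.\ \textbf{72} (2019), 1631--1677.

\bibitem[CFMP]{CFMP}
A.~Cianchi, N.~Fusco, F.~Maggi and A.~Pratelli,
On the isoperimetric deficit in Gauss space.
Amer.\ J.\ Math.\ \textbf{133} (2011), 131--186.

\bibitem[DF]{DF}
N.~De Ponti and S.~Farinelli,
Indeterminacy estimates, eigenfunctions and lower bounds on Wasserstein distances.
arXiv:2104.12097.

\bibitem[DM]{DM}
N.~De Ponti and A.~Mondino,
Sharp Cheeger--Buser type inequalities in $\RCD(K,\infty)$ spaces.
J.\ Geom.\ Anal.\ \textbf{31} (2021), 2416--2438.

\bibitem[El]{El}
R.~Eldan,
A two-sided estimate for the Gaussian noise stability deficit.
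Invent.\ Math.\ \textbf{201} (2015), 561--624.

\bibitem[KN]{KN}
S.~Karlin and A.~Novikoff,
Generalized convex inequalities.
Pacific J.\ Math.\ \textbf{13} (1963), 1251--1279.

\bibitem[Kl]{Kl}
B.~Klartag,
Needle decompositions in Riemannian geometry.
Mem.\ Amer.\ Math.\ Soc.\ \textbf{249} (2017), no.~1180.

\bibitem[MO1]{MO1}
C.~H.~Mai and S.~Ohta,
Quantitative estimates for the Bakry--Ledoux isoperimetric inequality.
Comment.\ Math.\ Helv.\ \textbf{96} (2021), 693--739.

\bibitem[MO2]{MO2}
C.~H.~Mai and S.~Ohta,
Quantitative estimates for the Bakry--Ledoux isoperimetric inequality.~II.
arXiv:2203.03766.

\bibitem[MN]{MN}
E.~Mossel and J.~Neeman,
Robust dimension free isoperimetry in Gaussian space.
Ann.\ Probab.\ \textbf{43} (2015), 971--991.

\end{thebibliography}
}

\end{document}
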